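\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[a4paper,tmargin=40mm,bmargin=35mm,hmargin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Convention}[Theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
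\newcommand{\kp}{\mathfrak{p}}
\newcommand{\wcl}[1]{\langle #1\rangle_{\textnormal{w.cl}}}
\newcommand{\cl}[1]{\langle #1\rangle_{\textnormal{cl}}}
\newcommand{\ared}[1]{#1_{\textnormal{a-red}}}
\newcommand{\mred}[1]{#1_{\textnormal{m-red}}}
\newcommand{\red}[1]{#1_{\textnormal{red}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\noeth}{noeth}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ASpec}{ASpec}
\DeclareMathOperator{\AMin}{AMin}
\DeclareMathOperator{\ASupp}{ASupp}
\DeclareMathOperator{\MSpec}{MSpec}
\DeclareMathOperator{\MMin}{MMin}

\title{A short proof of the atom-molecule correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
	Kanda proved that the atomic and molecular notions of reducedness, irreducibility, and integrality agree for a Grothendieck category with a noetherian generator and exact direct products. We give a short, self-contained proof. One argument with maximal Serre subcategories produces finitely many objects from which the minimal atoms, the minimal molecules, and both reduced parts can be read off. The same method gives Kanda's theorem for locally noetherian schemes. An example shows that the exactness of direct products cannot be omitted from the first theorem.
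\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec.Intro}

If a Grothendieck category is to serve as a noncommutative scheme, one should be able to say when it is reduced, irreducible, or integral. Kanda \cite{Kan22} gave two ways of doing so. One uses the \emph{atom spectrum}, which for a right noetherian ring parametrizes the indecomposable injective modules. The other uses the \emph{molecule spectrum}, which for such a ring is the set of prime two-sided ideals. Both notions go back to Storrer \cite{Sto72}, and the comparison between them to Gabriel \cite{Gab62}.

The two spectra can differ greatly, but they lead to the same three properties. The purpose of this paper is to give a direct proof of this fact, which is the main theorem of \cite{Kan22}, together with its refinement \cite[Theorem~7.7]{Kan22}:

\begin{Theorem}[Kanda; Theorem~\ref{Corresp} and Corollary~\ref{Equiv}]\label{MainThm}
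	Suppose that a Grothendieck category $\cG$ has a noetherian generator and exact direct products. Then its minimal atoms are in canonical bijection with its minimal molecules, and its atomically and molecularly reduced parts coincide. Consequently, each of reducedness, irreducibility, and integrality holds for $\cG$ in the atomic sense exactly when it holds in the molecular sense.
\end{Theorem}

For the category of right modules over a right noetherian ring, the three molecular properties say that the ring is semiprime, has a single minimal prime, and is prime, respectively. The theorem covers more than this case, since a category satisfying its hypotheses need not be a module category \cite{Kan26}.

The only earlier proof that we know in this generality is the original one. It studies the two spectra separately and then compares them. On the atomic side it uses the results of \cite{Kan19}, that minimal atoms exist, are finite in number, and have compressible representatives. These rest on the classification of localizing subcategories and the description of atom spectra of quotient categories, and they are used to construct the artinianization of $\cG$. On the molecular side it develops prime closed subcategories and classifies locally closed localizing subcategories. The comparison goes through a continuous map from one spectrum to the other.

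We need none of these tools. We call a monoform object $H$ \emph{generic} if every nonzero subobject of $H$ generates the whole closed subcategory $\cl{H}$ using only direct sums and subquotients. The key point is that a maximal proper Serre subcategory of noetherian objects always misses a generic object (Lemma~\ref{Key}). By Zorn's lemma, the noetherian generator is then built from finitely many generic objects (Theorem~\ref{Existence}). After redundant ones are discarded, these objects list the minimal atoms and the minimal molecules, and they generate both reduced parts (Proposition~\ref{Criterion}). Thus the existence and finiteness of minimal atoms are consequences of the argument. Its only external inputs are textbook properties of Grothendieck categories, such as the existence of injective envelopes.

The last step works in any Grothendieck category. Applied to the structure sheaves of irreducible components, it gives \cite[Theorem~1.2]{Kan22} without the classification of subcategories of $\QCoh X$ from \cite{Kan15}:

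\begin{Theorem}[Kanda; Theorem~\ref{Schemes}]\label{MainThmSch}
	A locally noetherian scheme $X$ is reduced, irreducible, or integral if and only if $\QCoh X$ has the corresponding atomic property, and also if and only if it has the corresponding molecular property.
\end{Theorem}

Several ideas in the proof come from earlier work. Beachy \cite{Bea73} related maximal torsion radicals to minimal primes of right noetherian rings, and this was extended in \cite{AN84,AKT01}. Objects that are critical with respect to a torsion theory appear in the work of Goldman \cite{Gol69}. Finiteness of $\Hom(N,E)$ over the endomorphism ring of an injective $E$ is a standard device in the theory of $\Delta$-injective modules \cite{Fai82,AN84}. Closest to our argument is \cite[Lemma~7.5]{Kan22}, a variant of Pappacena's \cite[Lemma~8.5]{Pap02}. It shows that a weakly closed subcategory is closed by embedding noetherian subobjects of a product into finite subproducts. We keep this step, but derive it directly from the maximality of a Serre subcategory, before anything is known about either spectrum.

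\begin{Remark}
	The exactness of direct products enters only through Lemma~\ref{Powers}. It is nevertheless needed: Example~\ref{Counter} is a Grothendieck category with a noetherian generator that is molecularly integral, but neither atomically reduced nor atomically irreducible.
\end{Remark}

\section{Preliminaries}
\label{sec.Prelim}

This section recalls the definitions from \cite{Kan22} and proves three elementary lemmas. None of it is new.

\begin{Convention}\label{Conv}\leavevmode
	\begin{enumerate}
		\item $\cG$ denotes a Grothendieck category. Subcategories are full, contain $0$, and are closed under isomorphisms. A \emph{power} $M^{I}$ is a direct product of copies of $M$ indexed by a set $I$.
		\item We use freely that $\cG$ has direct products and injective envelopes $E(M)$, and that a direct sum embeds in the corresponding direct product (see \cite{Pop73}).
		\item A \emph{Serre subcategory} is a subcategory closed under subobjects, quotient objects, and extensions. The noetherian objects form a Serre subcategory $\noeth\cG$. If $U$ is a noetherian generator, then every object is the sum of its noetherian subobjects, and every noetherian object is a quotient of $U^{n}$ for some finite $n$. In this case the Serre subcategories of $\noeth\cG$ form a set, and the proper ones are those not containing $U$.
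	\end{enumerate}
\end{Convention}

\subsection{Weakly closed subcategories and closed subcategories}

\begin{Definition}
	A subcategory of $\cG$ is \emph{weakly closed} if it is closed under subobjects, quotient objects, and direct sums. It is \emph{closed} if it is moreover closed under direct products. We write $\wcl{M}$ and $\cl{M}$ for the smallest weakly closed subcategory and the smallest closed subcategory containing an object $M$.
\end{Definition}

Since direct sums are exact, $\wcl{M}$ consists of the subquotients of direct sums of copies of $M$.

\begin{Lemma}\label{Powers}
	Suppose that direct products in $\cG$ are exact. If $\wcl{M}$ contains every power of $M$, then it is closed.
\end{Lemma}

\begin{proof}
	Every object of $\wcl{M}$ is a subquotient of a power of $M$. By exactness, a direct product of such objects is again a subquotient of a power of $M$, so it lies in $\wcl{M}$.
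\end{proof}

\begin{Lemma}\label{DCC}
	If $\cG$ has a noetherian generator $U$, then every nonempty collection of closed subcategories has a minimal member.
\end{Lemma}

\begin{proof}
	For a closed subcategory $\cC$, let $K_{\cC}$ be the intersection of all $K\subset U$ with $U/K\in\cC$. Then $U/K_{\cC}$ embeds in the product of these $U/K$, so it lies in $\cC$. As $U$ is a generator, an object $M$ lies in $\cC$ if and only if every morphism $U\to M$ vanishes on $K_{\cC}$. Hence $\cC\mapsto K_{\cC}$ is injective and reverses inclusions. Choose a member for which $K_{\cC}$ is maximal.
\end{proof}

\subsection{Atom spectrum}

A nonzero object $H$ is \emph{monoform} if no nonzero subobject of $H$ embeds in $H/L$ for any nonzero $L\subset H$. Nonzero subobjects of such an $H$ are monoform, and any two of them have nonzero intersection. Hence having isomorphic nonzero subobjects is an equivalence relation on monoform objects.

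\begin{Definition}\leavevmode
	\begin{enumerate}
		\item The class $\overline{H}$ of a monoform object $H$ is called an \emph{atom}, and the atoms form the \emph{atom spectrum} $\ASpec\cG$.
		\item The \emph{atom support} $\ASupp M$ is the set of atoms represented by monoform subquotients of $M$. For a subcategory $\cW$, put $\ASupp\cW:=\bigcup_{M\in\cW}\ASupp M$.
		\item For atoms $\alpha$ and $\beta$, write $\alpha\leq\beta$ if every atom support $\ASupp M$ that contains $\alpha$ contains $\beta$. The set of minimal atoms is denoted by $\AMin\cG$.
	\end{enumerate}
\end{Definition}

Thus $\overline{H}\in\ASupp M$ if and only if some nonzero subobject of $H$ is isomorphic to a subquotient of $M$. The relation $\leq$ is a partial order. To check antisymmetry, let $\overline{H}\leq\beta$ with $\beta\neq\overline{H}$. Then $\beta$ is represented by $A/B$ for some $0\neq B\subset A\subset H$. The set $\ASupp(H/B)$ contains $\beta$, but not $\overline{H}$, because $H$ is monoform. So $\beta\not\leq\overline{H}$.

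\begin{Lemma}\label{Perp}
	For a nonzero object $M$, let $\cX(M)$ consist of the objects $N$ with $\Hom_{\cG}(N,E(M))=0$.
	\begin{enumerate}
		\item $\cX(M)$ is a weakly closed Serre subcategory containing no generator.
		\item $N\notin\cX(M)$ if and only if some nonzero subobject of $M$ is isomorphic to a subquotient of $N$.
		\item $\ASupp\wcl{N}=\ASupp N$ for every object $N$.
	\end{enumerate}
\end{Lemma}

\begin{proof}
	(1) This holds because $E(M)$ is nonzero and injective.

	(2) The image of a nonzero morphism $N\to E(M)$ has nonzero intersection with $M$. Conversely, a nonzero morphism from a subobject of $N$ to $M$ extends to a morphism $N\to E(M)$.

	(3) If $\overline{H}\notin\ASupp N$, then $N\in\cX(H)$ by (2), so $\wcl{N}\subset\cX(H)$ by (1). By (2) again, $\overline{H}\notin\ASupp\wcl{N}$.
\end{proof}

\subsection{Molecule spectrum}

A nonzero object $P$ is \emph{prime} if $\cl{L}=\cl{P}$ for all nonzero $L\subset P$.

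\begin{Definition}
	Two prime objects are equivalent if they generate the same closed subcategory. The class $\widetilde{P}$ of a prime object $P$ is called a \emph{molecule}. The molecules form the \emph{molecule spectrum} $\MSpec\cG$, which is partially ordered by
	\[
		\widetilde{P}\leq\widetilde{Q}\iff\cl{P}\supset\cl{Q}.
	\]
	The set of minimal molecules is denoted by $\MMin\cG$.
\end{Definition}

\subsection{Atomic and molecular properties}

\begin{Definition}[{\cite[sections~3 and~6]{Kan22}}]\label{Props}\leavevmode
	\begin{enumerate}
		\item The \emph{atomically reduced part} $\ared{\cG}$ is the smallest weakly closed subcategory $\cW$ with $\ASupp\cW=\ASpec\cG$, if there is a smallest one. The \emph{molecularly reduced part} $\mred{\cG}$ is the smallest closed subcategory containing all prime objects.
		\item $\cG$ is \emph{atomically reduced} if $\ared{\cG}=\cG$, and \emph{molecularly reduced} if $\mred{\cG}=\cG$.
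		\item $\cG$ is \emph{atomically irreducible} if $\AMin\cG$ is a singleton, and \emph{molecularly irreducible} if $\MMin\cG$ is a singleton.
		\item In either sense, \emph{integral} means reduced and irreducible.
	\end{enumerate}
\end{Definition}

We do not assume the existence of $\ared{\cG}$; it will be part of what we prove.

\section{Generic objects}
\label{sec.Generic}

In this section we construct objects that play the role of the structure sheaves of irreducible components. The construction does not refer to either spectrum.

\begin{Definition}\label{Generic}\leavevmode
	\begin{enumerate}
		\item A monoform object $H$ is \emph{generic} if $\wcl{L}=\cl{H}$ for every nonzero $L\subset H$.
		\item A family $\{H_{i}\}$ of generic objects is \emph{complete} if the following hold:
		\begin{enumerate}
			\item[(a)] Every nonzero object has a nonzero subobject that lies in some $\wcl{H_{i}}$.
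			\item[(b)] $H_{i}\notin\wcl{H_{j}}$ whenever $i\neq j$.
			\item[(c)] $\wcl{\bigoplus_{i}H_{i}}$ is closed.
		\end{enumerate}
	\end{enumerate}
\end{Definition}

A generic object $H$ is prime and satisfies $\wcl{H}=\cl{H}$. The model to keep in mind is a commutative noetherian ring $R$. Each $R/\kp$ with $\kp$ prime is generic in $\Mod R$, and those with $\kp$ minimal form a complete family.

For the rest of this section, assume that $\cG$ has a noetherian generator $U$ and exact direct products.

\begin{Lemma}\label{Key}
	For every maximal proper Serre subcategory $\cS$ of $\noeth\cG$, there is a noetherian generic object that does not lie in $\cS$.
\end{Lemma}

\begin{proof}
	By Lemma~\ref{DCC}, there is a closed subcategory $\cC$ that is minimal among those containing a noetherian object outside $\cS$. Take such an object $M\in\cC$ and a subobject $K\subset M$ maximal with $M/K\notin\cS$, and put $H:=M/K$. Then
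	\begin{equation}\label{Critical}
		H/L\in\cS\quad\text{and hence}\quad L\notin\cS\qquad\text{for every nonzero }L\subset H.
	\end{equation}
	In particular, $H$ is monoform. We will show that it is generic.

	Put $E:=E(H)$ and $\Gamma:=\End_{\cG}(E)$. Since $\Hom_{\cG}(-,E)$ is exact,
	\[
		\cT:=\{\,N\in\noeth\cG\mid\Hom_{\cG}(N,E)\text{ is a noetherian left $\Gamma$-module}\,\}
	\]
	is a Serre subcategory. By \eqref{Critical} and Lemma~\ref{Perp}~(2), $\Hom_{\cG}(-,E)$ vanishes on $\cS$, so $\cS\subset\cT$. Every nonzero $f\colon H\to E$ is a monomorphism, for otherwise its image would be a nonzero subobject of $E$ lying in $\cS$. As $E$ is injective, every morphism $H\to E$ then has the form $\gamma f$ with $\gamma\in\Gamma$. Thus $\Hom_{\cG}(H,E)$ is a simple $\Gamma$-module, and $H\in\cT$. The maximality of $\cS$ now gives $\cT=\noeth\cG$.

	Let $0\neq L\subset H$, and let $N$ be a noetherian subobject of a power $L^{I}$, with coordinates $f_{i}\colon N\to L\subset E$. Since $N\in\cT$, there is a finite subset $J\subset I$ such that each $f_{i}$ is a $\Gamma$-linear combination of the $f_{j}$ with $j\in J$. Hence
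	\[
		\bigcap_{j\in J}\Ker f_{j}=\bigcap_{i\in I}\Ker f_{i}=0,
	\]
	and $N$ embeds in the finite direct sum $L^{J}$. Being the sum of its noetherian subobjects, $L^{I}$ lies in $\wcl{L}$. So $\wcl{L}$ is closed by Lemma~\ref{Powers}. It is contained in $\cC$ and contains $L\notin\cS$, so it equals $\cC$ by minimality. The case $L=H$ shows that $\cC=\cl{H}$. Therefore $H$ is generic.
\end{proof}

\begin{Theorem}\label{Existence}
	A Grothendieck category $\cG$ with a noetherian generator $U$ and exact direct products has a finite complete family of generic objects.
\end{Theorem}

\begin{proof}
	The noetherian generic objects generate $\noeth\cG$ as a Serre subcategory. Otherwise, by Zorn's lemma, they would all lie in a Serre subcategory of $\noeth\cG$ maximal among those not containing $U$, contrary to Lemma~\ref{Key}. Since a directed union of Serre subcategories is Serre, $U$ lies in the Serre subcategory generated by finitely many generic objects $H_{1},\ldots,H_{n}$.

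	Let $M\neq 0$. The Serre subcategory $\cX(M)$ does not contain $U$, so it misses some $H_{i}$. By Lemma~\ref{Perp}~(2), a nonzero subobject of $M$ lies in $\wcl{H_{i}}$. This proves (a). Pass to a minimal subfamily satisfying (a); it then satisfies (b). Finally, put $H:=\bigoplus_{i}H_{i}$. The sum is finite and each $\wcl{H_{i}}$ is closed, so $H^{I}\cong\bigoplus_{i}H_{i}^{I}\in\wcl{H}$ for every set $I$. Lemma~\ref{Powers} gives (c).
\end{proof}

\section{Atom-molecule correspondence}
\label{sec.Corresp}

We now read off both sides of the correspondence from a complete family. This step needs no hypothesis on the Grothendieck category.

\begin{Proposition}\label{Criterion}
	Let $\{H_{i}\}$ be a complete family of generic objects in a Grothendieck category $\cG$.
	\begin{enumerate}
		\item The atoms $\overline{H_{i}}$ are distinct and are exactly the minimal atoms.
		\item The molecules $\widetilde{H_{i}}$ are distinct and are exactly the minimal molecules.
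		\item $\ared{\cG}$ exists, and $\ared{\cG}=\wcl{\bigoplus_{i}H_{i}}=\mred{\cG}$.
	\end{enumerate}
\end{Proposition}

\begin{proof}
	Put $\cC_{i}:=\wcl{H_{i}}=\cl{H_{i}}$. A weakly closed subcategory $\cW$ that contains a nonzero subobject of $H_{i}$ contains $H_{i}$, because $H_{i}$ is generic. In other words,
	\begin{equation}\label{Detect}
		\overline{H_{i}}\in\ASupp\cW\iff H_{i}\in\cW.
	\end{equation}
	For (1) and (2), it suffices to show that each element of the spectrum lies above a member of the given family, and that members with different indices are incomparable.

	(1) Let $\beta$ be an atom. By (a), $\beta\in\ASupp\cC_{i}$ for some $i$. If $\overline{H_{i}}\in\ASupp M$, then $\cC_{i}\subset\wcl{M}$ by \eqref{Detect}, so $\beta\in\ASupp M$ by Lemma~\ref{Perp}~(3). Thus $\overline{H_{i}}\leq\beta$. If $\overline{H_{j}}\leq\overline{H_{i}}$, then $\overline{H_{i}}\in\ASupp\cC_{j}$, so $i=j$ by \eqref{Detect} and (b).

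	(2) Let $P$ be a prime object. By (a), a nonzero $L\subset P$ lies in some $\cC_{i}$. Then $\cl{P}=\cl{L}\subset\cC_{i}$, that is, $\widetilde{H_{i}}\leq\widetilde{P}$. If $\widetilde{H_{j}}\leq\widetilde{H_{i}}$, then $H_{i}\in\cC_{j}$, so $i=j$ by (b).

	(3) Put $\cR:=\wcl{\bigoplus_{i}H_{i}}$, the smallest weakly closed subcategory containing all $H_{i}$. The proof of (1) shows that $\ASupp\cR=\ASpec\cG$. By \eqref{Detect}, every weakly closed subcategory with this property contains $\cR$. Hence $\cR=\ared{\cG}$. The proof of (2) shows that $\cR$ contains all prime objects, and $\cR$ is closed by (c). Every closed subcategory containing all prime objects contains the $H_{i}$, and hence $\cR$. So $\cR=\mred{\cG}$.
\end{proof}

Suppose that $\cG$ has a noetherian generator. Every atom has a representative $H$ that is both monoform and prime: by Lemma~\ref{DCC}, choose a representative with $\cl{H}$ minimal. Any two such representatives share a nonzero subobject, so they define the same molecule. This gives the canonical map
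\[
	\varphi\colon\ASpec\cG\to\MSpec\cG,\qquad\overline{H}\mapsto\widetilde{H},
\]
of \cite[section~7]{Kan22}.

\begin{Theorem}\label{Corresp}
	Suppose that $\cG$ has a noetherian generator and exact direct products.
	\begin{enumerate}
		\item $\varphi$ restricts to a bijection of finite sets $\AMin\cG\to\MMin\cG$.
		\item $\ared{\cG}$ exists and is equal to $\mred{\cG}$.
	\end{enumerate}
\end{Theorem}

\begin{proof}
	Apply Proposition~\ref{Criterion} to the family given by Theorem~\ref{Existence}. Each $H_{i}$ is monoform and prime, so $\varphi(\overline{H_{i}})=\widetilde{H_{i}}$.
\end{proof}

\begin{Corollary}\label{Equiv}
	Under the same hypotheses, the atomic and molecular versions of reducedness are equivalent for $\cG$, as are those of irreducibility and those of integrality.
\end{Corollary}

\begin{proof}
	This is immediate from Theorem~\ref{Corresp} and Definition~\ref{Props}.
\end{proof}

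The proof of Theorem~\ref{MainThm} is now complete. The next example shows that all three equivalences can fail when direct products are not exact.

\begin{Example}\label{Counter}
	Let $\cG$ be the category of triples $(V,A,f)$, where $V$ is a $\bbQ$-vector space, $A$ is an abelian group, and $f\colon V\to\bbQ\otimes_{\bbZ}A$ is linear. Morphisms are pairs of homomorphisms compatible with the maps $f$. Kernels and colimits are computed componentwise. Put
	\[
		H:=(0,\bbZ,0),\qquad P:=(\bbQ,\bbZ,\id),\qquad S:=(\bbQ,0,0).
	\]
	Every $a\in A$ lies in the image of a morphism from $H$. If $v\in V$ and $f(v)=\frac{1}{m}\otimes a$, then $v$ lies in the image of the morphism from $P$ that sends $1\in\bbQ$ to $mv$ and $1\in\bbZ$ to $a$. Hence $\cG$ is a Grothendieck category with noetherian generator $H\oplus P$.

	For each $m\geq 1$, reduction modulo $m$ gives a morphism $P\to(0,\bbZ/m\bbZ,0)$. A subobject of $P$ killed by all these morphisms has zero second component, and is therefore zero. So $P$ embeds in a product of quotients of $H$, and $\cl{H}=\cG$. Every nonzero subobject of $H$ is isomorphic to $H$. Thus $H$ is prime, $\widetilde{H}$ is the smallest molecule, and $\mred{\cG}=\cG$. This shows that $\cG$ is molecularly integral.

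	On the other hand, every nonzero object contains the monoform object $H$, the simple object $S$, or a simple object $(0,\bbZ/p\bbZ,0)$ with $p$ prime. These objects therefore represent all atoms. They lie in the proper weakly closed subcategory defined by $f=0$, so $\cG$ is not atomically reduced. Among them, only $H$ has $\overline{H}$ in its atom support, and only $S$ has $\overline{S}$ in its atom support. So $\overline{H}$ and $\overline{S}$ are distinct minimal atoms, and $\cG$ is not atomically irreducible.
\end{Example}

\section{Integrality of locally noetherian schemes}
\label{sec.Schemes}

Let $X$ be a locally noetherian scheme. The category $\QCoh X$ is a Grothendieck category by a theorem of Gabber \cite[Tag~077P]{Stacks}. It need not satisfy the hypotheses of Theorem~\ref{Existence}, but we can write down a complete family directly.

For a closed subscheme $Y$ with ideal sheaf $I$, we identify $\QCoh Y$ with the subcategory of sheaves annihilated by $I$. It is clearly weakly closed. It is also closed: if $M$ is a product in $\QCoh X$ of objects of $\QCoh Y$, then all projections vanish on $IM$, so $IM=0$.

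We use one classical result.

\begin{Theorem}[{\cite[Proposition~II.7.17 and Theorem~II.7.18]{Har66}}]\label{Hartshorne}
	Let $Y$ be a locally noetherian scheme. For $y\in Y$, let $E_{y}$ be the injective envelope of the residue field over $\cO_{Y,y}$, and let $J(y)$ be the skyscraper sheaf at $y$ with value $E_{y}$. Then $J(y)$ is quasi-coherent, and every quasi-coherent sheaf on $Y$ embeds in a direct sum of sheaves of this form.
\end{Theorem}

\begin{Lemma}\label{Stalks}
	Let $L$ be a quasi-coherent sheaf on a locally noetherian scheme $Y$. If every stalk $L_{y}$ has an element with zero annihilator in $\cO_{Y,y}$, then $\wcl{L}=\QCoh Y$.
\end{Lemma}

\begin{proof}
	By Theorem~\ref{Hartshorne}, it suffices to show that each $J(y)$ is a quotient of a direct sum of copies of $L$. Let $e$ be a nonzero section of $J(y)$ over an affine open subset $V$. Then $y\in V$ and $e\in E_{y}$. After clearing a denominator, we find $s\in L(V)$ whose germ $s_{y}$ has zero annihilator. Since $E_{y}$ is injective, some $\cO_{Y,y}$-linear map $L_{y}\to E_{y}$ sends $s_{y}$ to $e$. The corresponding morphism $L\to J(y)$ sends $s$ to $e$. Hence $J(y)$ is the sum of the images of morphisms from $L$.
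\end{proof}

\begin{Proposition}\label{Components}
	Let $Z$ run over the irreducible components of $X$, with their reduced structures. Then $\{\cO_{Z}\}$ is a complete family of generic objects in $\QCoh X$, and $\wcl{\bigoplus_{Z}\cO_{Z}}=\QCoh\red{X}$.
\end{Proposition}

\begin{proof}
	Let $\eta$ be the generic point of $Z$, and let $L$ be a nonzero subobject of $\cO_{Z}$. Then $L_{\eta}\neq 0$ and $(\cO_{Z}/L)_{\eta}=0$. As this holds for all such $L$, the object $\cO_{Z}$ is monoform. For each $z\in Z$, the stalk $L_{z}$ is a nonzero ideal of the domain $\cO_{Z,z}$. By Lemma~\ref{Stalks}, $\wcl{L}$ is the closed subcategory $\QCoh Z$. So $\cO_{Z}$ is generic.

	A nonzero $M\in\QCoh X$ has an associated point $x$, so $M_{x}$ contains a copy of the residue field. Choose a component $Z$ containing $x$. Its ideal sheaf is coherent, so the sections of $M$ annihilated by that ideal form a quasi-coherent subsheaf with nonzero stalk at $x$. This proves (a). Condition (b) holds because no component is contained in another.

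	The stalk of $\bigoplus_{Z}\cO_{Z}$ at $x$ is $\bigoplus_{\kp}\cO_{X,x}/\kp$, where $\kp$ runs over the finitely many minimal primes of $\cO_{X,x}$. The element $(1,\ldots,1)$ has zero annihilator in $\cO_{\red{X},x}$. Lemma~\ref{Stalks} for $Y=\red{X}$ gives the last assertion, and hence (c).
\end{proof}

\begin{Theorem}\label{Schemes}
	For a locally noetherian scheme $X$, the sets $\AMin(\QCoh X)$ and $\MMin(\QCoh X)$ are both in bijection with the set of irreducible components of $X$, and
	\[
		\ared{(\QCoh X)}=\QCoh\red{X}=\mred{(\QCoh X)}.
	\]
	In particular, $\QCoh X$ is reduced, irreducible, or integral, in either the atomic or the molecular sense, if and only if $X$ has the same property.
\end{Theorem}

\begin{proof}
	The first assertions follow from Propositions~\ref{Criterion} and~\ref{Components}. The equality $\QCoh\red{X}=\QCoh X$ holds if and only if the nilradical annihilates $\cO_{X}$, that is, $X$ is reduced. The scheme $X$ is irreducible if and only if it has exactly one irreducible component, and integral if and only if it is reduced and irreducible.
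\end{proof}

\end{document}
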